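\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On conservation laws and symmetries of arbitrary order\\ of the generalized Rosenau--Hyman equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $u_t+\alpha(t)uu_{xxx}+\delta(t)u_xu_{xx}+\beta(t)uu_x=0$ is studied for arbitrary analytic coefficients with $\alpha\neq0$. All of its local conservation laws are found, with no restriction on the order. They form a space of dimension at most five. Every cosymmetry is a multiplier of order at most four, and this bound is attained. Multipliers that contain derivatives of $u$ occur only for $\delta/\alpha=2,\frac12,-1,-\frac12$, and the last value gives a conserved quantity of $H^2$ type. Every generalized symmetry is shown to be a Lie point symmetry, and so is, up to a factor, every nonclassical symmetry with nonzero time component. The conservation laws are applied to bound periodic solutions and to prove the stability of a five-parameter family of exact solutions.\\
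\textbf{Keywords:} Rosenau--Hyman equation; Conservation laws; Cosymmetries; Generalized and nonclassical symmetries\\
\textbf{Mathematics Subject Classification:} 35B06; 35Q53; 37K06; 70S10
\end{abstract}

\section{Introduction}\label{sec1}
Much of what is known explicitly about a nonlinear partial differential equation comes from its symmetries and conservation laws. Both are usually computed by fixing the order of the derivatives that may appear and solving the resulting determining equations \cite{olver,anco}. Such a computation says nothing about the next order. A complete answer needs a bound on the order, and for evolution equations the main source of such bounds is the theory of formal symmetries and formal conservation laws \cite{mss}.

In this paper a complete answer is given for the generalized Rosenau--Hyman (RH) equation
\begin{equation}\label{rh}
u_t+\alpha(t)uu_{xxx}+\delta(t)u_xu_{xx}+\beta(t)uu_x=0,\qquad \alpha\neq0 .
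\end{equation}
The choice $\alpha=\beta=2$, $\delta=6$ is the compacton equation $K(2,2)$ \cite{ros}. With constant coefficients, \eqref{rh} belongs to the Gilson--Pickering family \cite{gp}. Clarkson, Mansfield and Priestley \cite{cmp} treated this case by the Lie method and by the nonclassical method of Bluman and Cole \cite{bc}.

Time dependent coefficients were considered by Kumari, Gupta and Kumar \cite{kgk}. They obtained point symmetries, a family of nonclassical symmetries, some exact solutions, and the conservation laws with multipliers of the form $\Lambda(x,t,u)$. To our knowledge, the only case of \eqref{rh} that has been settled in all orders is that of constant coefficients with $\delta=3\alpha$. It is covered by Vodov\'a's work on the $K(m,m)$ equations \cite{vod} (see also \cite{hyman}), where the bound on conservation laws is deduced from a Hamiltonian operator. Integrable members of two related compacton families are classified in \cite{heer}. Lie symmetries and multipliers of order zero of $u_t+f(u)u_x+(g(u)u_x)_{xx}=0$ are classified in \cite{vin}; this class also meets \eqref{rh} only at $\delta=3\alpha$.

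Our main result, Theorem \ref{thm:cl}, lists all local conservation laws of \eqref{rh} for all coefficients. In contrast with the case $\delta=3\alpha$, multipliers of order zero do not suffice. Multipliers of order two occur at $\delta/\alpha=2,\frac12,-1$, and one of order four occurs at $\delta/\alpha=-\frac12$. We use no Hamiltonian structure. Instead, following the approach of \cite{mss}, we compute two obstructions as explicit polynomials in the order and in $\delta/\alpha$, and show that they have no relevant common zero. The same computation shows that \eqref{rh} never has a higher symmetry (Theorem \ref{thm:sym}). We also prove that nonclassical symmetries with nonzero time component give nothing beyond Lie symmetries (Theorem \ref{thm:ncl}), which corrects a conclusion of \cite{kgk}.

The order bounds and the generalized symmetries are derived in Sec.~\ref{sec2}. Nonclassical symmetries are classified in Sec.~\ref{sec3}. Two families of exact solutions are recorded in Sec.~\ref{sec4}. The conservation laws and their applications are the subject of Sec.~\ref{sec5}, and Sec.~\ref{sec6} concludes.

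\section{Generalized Symmetries for Eq.~\eqref{rh}}\label{sec2}
In this section we bound the order of symmetries and cosymmetries together, and then solve the determining equation for symmetries.

\subsection{Determining equations}
The coefficients are real analytic on an interval where $\alpha\ne0$, and $\beta,\delta$ are allowed to vanish. Taking $\int\alpha\,dt$ as the new time, again called $t$, we bring \eqref{rh} to the form
\begin{equation}\label{eq}
u_t+F=0,\qquad F=uu_3+c(t)u_1u_2+b(t)uu_1,\qquad c=\frac{\delta}{\alpha},\quad b=\frac{\beta}{\alpha},
\end{equation}
where $u_j$ is the $j$th $x$-derivative of $u$. As usual, the analysis is local. A differential function is an analytic function of $t,x,u,u_1,\dots,u_n$ on a box in which $u>0$, and the least possible $n$ is its order. The region $u<0$ is reached by the symmetry $(x,u)\mapsto(-x,-u)$. Conditions on $b$ and $c$ are meant as identities in $t$, and a dot denotes $d/dt$.

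Let $D$ be the total $x$-derivative and $D_t=\partial_t-\sum_j(D^jF)\partial_{u_j}$. We write $E_u$ for the Euler operator and $\ell_f=\sum_jf_{u_j}D^j$ for the linearization of $f$. Put
\begin{align*}
L&=\ell_F=uD^3+cu_1D^2+(cu_2+bu)D+u_3+bu_1,\\
M&=-L^*=uD^3+(3-c)D\circ u_1D+buD .
\end{align*}
Generalized symmetries $Q$ and cosymmetries $\Lambda$ are the differential functions satisfying
\begin{equation}\label{det}
(D_t+L)Q=0,\qquad (D_t+M)\Lambda=0 .
\end{equation}
A conserved density is a differential function $\rho$ with $D_t\rho\in\operatorname{Im}D$. It is trivial if $\rho\in\operatorname{Im}D$.

We use the following standard facts \cite{olver,anco}. The map $\rho\mapsto E_u\rho$ identifies conserved densities modulo trivial ones with the cosymmetries for which $\ell_\Lambda=\ell_\Lambda^*$; these are the multipliers. The product of a symmetry and a cosymmetry is a conserved density. A total derivative of order $j\geq1$ is affine in $u_j$.

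Linearization of \eqref{det} gives the operator identities
\begin{align}
(D_t+L)\ell_Q-\ell_Q(D_t+L)&=-QD^3-c(DQ)D^2-(cD^2Q+bQ)D-(D^3Q+bDQ),\label{linQ}\\
(D_t+M)\ell_\Lambda-\ell_\Lambda(D_t+L)&=-(3-c)D\circ(D\Lambda)D-(D^3\Lambda+bD\Lambda).\label{linL}
\end{align}

\subsection{Two obstructions}
We first remove the second-order terms of $L$ and $M$. Set
\[
w=\tfrac13\ln u,\qquad \nabla=e^wD,\qquad w_j=\nabla^jw,\qquad B=be^{2w}.
\]
The $w_j$ serve as jet coordinates in place of the $u_j$. We write $f'=\nabla f$, and $f\sim g$ if $f-g\in\operatorname{Im}\nabla$. Note that $f'=0$ only if $f=f(t)$. From
\[
u_1=3e^{2w}w_1,\qquad u_2=e^w(3w_2+6w_1^2),\qquad u_3=3w_3+15w_1w_2+6w_1^3
\]
we get
\begin{equation}\label{omega}
\omega:=D_tw=-w_3-(3c+5)w_1w_2-2(3c+1)w_1^3-Bw_1,\qquad [D_t,\nabla]=\omega\nabla .
\end{equation}
Also $uD^3=\nabla^3-3w_1\nabla^2+(2w_1^2-w_2)\nabla$ and $D\circ u_1D=3w_1\nabla^2+3(w_2+w_1^2)\nabla$. Hence, with $k=2-c$,
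\[
M=\nabla^3+3kw_1\nabla^2+\big((3k+2)w_2+(3k+5)w_1^2+B\big)\nabla .
\]
Conjugation by $e^{kw}$ replaces $\nabla$ by $\nabla-kw_1$ and $D_t$ by $D_t-k\omega+\dot cw$. With the abbreviations
\[
A=-1+9c-3c^2,\qquad G=1+7c-2c^2,\qquad K=(2-c)(2c-1),
\]
for which $2A+3c+5=3G$, the result is
\begin{gather}
\mathcal A_1:=e^{kw}(D_t+M)e^{-kw}=D_t+\nabla^3+p\nabla+q,\notag\\
p=2w_2+Aw_1^2+B,\qquad q=K\big(3w_1w_2+(c+1)w_1^3\big)+\dot cw .\label{pq}
\end{gather}
The anti-automorphism $T\mapsto e^wT^*e^{-w}$ sends $\nabla$ to $-\nabla$ and $D_t$ to $-D_t+\omega$. Applying it to $-\mathcal A_1$ we find
\begin{gather}
\mathcal A_0:=e^{(1-k)w}(D_t+L)e^{(k-1)w}=D_t+\nabla^3+p\nabla+r-q,\notag\\
r=p'-\omega=\big(3w_2+\tfrac32Gw_1^2+\tfrac32B\big)'+2(3c+1)w_1^3 .\label{r}
\end{gather}

Now let $\nu\in\{0,1\}$, and let $S=s_0\nabla^n+s_1\nabla^{n-1}+\cdots$ be a formal series whose coefficients are differential functions, with $s_0\neq0$. Put $N=n+\nu$ and
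\begin{equation}\label{ej}
\mathcal A_\nu S-S\mathcal A_0=\sum_{j\le n+2}e_j\nabla^j .
\end{equation}
By \eqref{omega} and induction, $[D_t,\nabla^m]=\sum_{j\ge1}\binom mj(\nabla^{j-1}\omega)\nabla^{m+1-j}$. Therefore a single term $s\nabla^m$ of $S$ contributes to \eqref{ej} the expression
\begin{multline}\label{single}
3s'\nabla^{m+2}+3s''\nabla^{m+1}+\big(D_ts+s'''+ps'+(2\nu q-(m+\nu)r)s\big)\nabla^m\\
-s\sum_{j\ge1}\Big[\tbinom m{j+1}\nabla^j(r)+\tbinom mj\nabla^j(r-q)\Big]\nabla^{m-j}.
\end{multline}

Suppose that $e_{n+2}=e_{n+1}=e_n=0$. The first two equations say that $s_0$ and $s_1$ depend on $t$ only. The third is
\begin{equation}\label{third}
3s_2'+\dot s_0+(2\nu q-Nr)s_0=0 .
\end{equation}
By \eqref{pq} and \eqref{r} it implies that
\[
\dot s_0+2\nu s_0\dot c\,w+2s_0\big(\nu K(c+1)-N(3c+1)\big)w_1^3=g'
\]
for some $g$. Necessarily $g=g(t,x,w)$, so $g'=e^wg_x+g_ww_1$. Thus the coefficient of $w_1^3$ vanishes and $g_w=0$. Since $1,w,e^w$ are linearly independent, $\dot s_0=\nu\dot c=0$ as well. We may now normalize $s_0=1$ and integrate \eqref{third}:
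\[
s_2=Nw_2+\sigma w_1^2+\tfrac12NB+\kappa(t),\qquad \sigma=\tfrac12NG-\nu K .
\]

Next we compute $e_{n-2}$ modulo $\operatorname{Im}\nabla$. By \eqref{single}, the contributions of $s_0,s_1,s_3,s_4$ lie in $\operatorname{Im}\nabla$. Using $2\nu q-Nr=-3s_2'$, we obtain
\[
e_{n-2}\sim D_ts_2+ps_2'+2rs_2\sim(D_t-2\omega)s_2+p's_2 .
\]
Give $w_j$ the weight $j$. The right side has terms of weight five and terms of weight at most three. Integration by parts reduces the latter to functions of $t,w,w_1$, which we indicate by an ellipsis. Since $D_tw_1=\omega'+\omega w_1$ and $D_tw_2\sim\omega w_2$,
\begin{align*}
(D_t-2\omega)s_2&\sim-(N+2\sigma)\,\omega w_2+\cdots\sim(N+2\sigma)(3c+5)\,w_1w_2^2+\cdots,\\
p's_2&\sim(2w_3+2Aw_1w_2)(Nw_2+\sigma w_1^2)+\cdots\sim(2AN-4\sigma)\,w_1w_2^2+\cdots .
\end{align*}
In view of $\nu K(c+1)=N(3c+1)$, the total coefficient of $w_1w_2^2$ is
\[
3NG+6\sigma(c+1)=3N\big((c+2)G-2(3c+1)\big)=-3Nc(c-3)(2c+3).
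\]
A total derivative of order two is affine in $w_2$, so we have proved the following.

\begin{lemma}\label{lem}
If $e_{n+2}=e_{n+1}=e_n=0$ in \eqref{ej}, then $s_0$ is constant,
\begin{equation}\label{ob1}
N(3c+1)=\nu(2-c)(2c-1)(c+1),
\end{equation}
and $e_{n-2}\sim-3s_0Nc(c-3)(2c+3)\,w_1w_2^2+f(t,w,w_1)$ for some $f$. If moreover $e_{n-2}\sim0$, then
\begin{equation}\label{ob2}
Nc(c-3)(2c+3)=0 .
\end{equation}
\end{lemma}

\subsection{Order of cosymmetries}
For $\nu=1$ and $n\geq0$, conditions \eqref{ob1} and \eqref{ob2} are incompatible. Indeed $N\geq1$, so \eqref{ob2} gives $c\in\{0,3,-\frac32\}$, and for each of these values \eqref{ob1} gives $N=-2$.

Let $\Lambda$ be a cosymmetry. The right side of \eqref{linL} is self-adjoint and $(D_t+M)^*=-(D_t+L)$. Subtracting from \eqref{linL} its adjoint, we see that $T=\ell_\Lambda-\ell_\Lambda^*$ satisfies $(D_t+M)T=T(D_t+L)$. If $T$ were nonzero, Lemma \ref{lem} would apply to $S=e^{kw}Te^{(k-1)w}$ with $\nu=1$ and all $e_j=0$, and both conditions would hold. Hence $T=0$, and $\Lambda$ is a multiplier.

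Now let $\Lambda$ have order $n\geq4$ and take $S=e^{kw}\ell_\Lambda e^{(k-1)w}$. By \eqref{linL}, $e_j=0$ for $j\geq3$. If $n\geq5$, both conditions hold again, which is impossible. If $n=4$, then \eqref{ob1} reads
\[
(2c+1)(c^2-2c+7)=0 .
\]
So $c=-\frac12$, $k=\frac52$ and $\Lambda_{u_4}=s_0e^{(5-2k)w}=s_0$. This proves the following bound.

\begin{theorem}\label{thm:order}
Every cosymmetry $\Lambda$ of \eqref{eq} is the multiplier of a conservation law and has order at most four. If the order is four, then $c=-\frac12$ and $\Lambda_{u_4}$ is constant.
\end{theorem}

\subsection{Solution of the symmetry condition}
Let $Q$ be a symmetry of order $n\geq3$. Take $\nu=0$ and $S=e^{(1-k)w}\ell_Qe^{(k-1)w}$, and put $\varphi=Q/u$. Conjugating \eqref{linQ}, we find $e_j=0$ for $j\geq4$, $e_3=-\varphi$, and
\[
e_2=-\big(3(k-1)-3\big)w_1\varphi-c(\varphi'+3w_1\varphi)=-c\varphi'\sim0 .
\]
If $n\geq4$, then \eqref{ob1} gives $c=-\frac13$, so \eqref{ob2} fails. This excludes $n=4$ and $n\geq6$, for which $e_{n-2}\sim0$.

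For $n=5$, Lemma \ref{lem} gives $\varphi\sim Cw_1w_2^2+f(t,w,w_1)$ with a constant $C\ne0$. For constant $c$ the function $u^{c-1}$ is a multiplier, because
\begin{equation}\label{uc}
u^{c-1}F=D\Big(u^cu_2+b\int u^c\,du\Big).
\end{equation}
Hence $u^{-4/3}Q=e^{-w}\varphi$ is a conserved density. Modulo $\operatorname{Im}D$ it equals $e^{-w}(Cw_1w_2^2+f)$, which has order two and is nonlinear in $u_2$. Its multiplier therefore has order four. As $c=-\frac13$, this contradicts Theorem \ref{thm:order}.

Thus every symmetry has order at most three, and $e_5=0$ gives $Q_{u_3}=\tau(t)u$. Write $Q=\tau F+\tilde Q$, where $\tilde Q$ has order at most two and $\tau$ may be zero. Then \eqref{det} becomes
\begin{equation}\label{low}
(D_t+L)\tilde Q+\dot\tau F+\tau(\dot cu_1u_2+\dot buu_1)=0 .
\end{equation}
With $g=\tilde Q_{u_2}$, the coefficient of $u_4$ in \eqref{low} is $3uDg-2u_1g$. So $g=a(t)u^{2/3}$ and $\tilde Q=gu_2+H(t,x,u,u_1)$. The coefficient of $u_3$ gives
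\[
3uD^2g+2cu_1Dg-2cgu_2+3uDH_{u_1}+H-u_1H_{u_1}+\dot\tau u=0 .
\]
The $u_2$-term of this equation shows that $H=\lambda u_1^2-\xi u_1+\eta$, where $\lambda=\frac13(c-1)au^{-1/3}$ and $\xi,\eta$ depend on $t,x,u$. The terms in $u_1^2$, $u_1$ and $1$ then give
\[
(c+1)a=0,\qquad \xi_u=0,\qquad \eta=hu\quad\text{with}\quad h=3\xi_x-\dot\tau .
\]
The coefficient of $u_1u_2^2$ in \eqref{low} is now
\[
3ug_{uu}+cg_u+12u\lambda_u+2c\lambda=\tfrac23(c-1)^2au^{-1/3}.
\]
Together with $(c+1)a=0$, its vanishing forces $a=0$. What remains of \eqref{low} is
\begin{multline*}
\tau\dot c\,u_1u_2+3(c+2)\xi_{xx}uu_2+5c\xi_{xx}u_1^2+\big((3c+8)\xi_{xxx}+2b\xi_x+\tau\dot b\big)uu_1\\
+(h_{xxx}+bh_x)u^2-\xi_tu_1+h_tu=0 .
\end{multline*}
This is equivalent to $\xi_{xx}=\xi_t=\ddot\tau=\tau\dot c=\tau\dot b+2b\xi_x=0$, and we arrive at the following result.

\begin{theorem}\label{thm:sym}
Every generalized symmetry of \eqref{eq} is a Lie point symmetry. The generators are
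\begin{equation}\label{gen}
(k_2t+k_3)\partial_t+(k_1x+k_0)\partial_x+(3k_1-k_2)u\partial_u ,
\end{equation}
where the constants satisfy $(k_2t+k_3)\dot c=0$ and $(k_2t+k_3)\dot b+2k_1b=0$. The symmetry algebra is spanned by $\partial_x$ except in the cases of Table~\ref{tab1}. In particular, no equation \eqref{rh} is symmetry integrable.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Extensions of the symmetry algebra ($b_0\mu\neq0$)}\label{tab1}
\begin{tabular}{ccl}
\hline\hline
$c$ & $b$ & Generators besides $\partial_x$\\
\hline
nonconstant & $0$ & $x\partial_x+3u\partial_u$\\
constant & $b_0|t-t_0|^\mu$ & $2(t-t_0)\partial_t-\mu x\partial_x-(3\mu+2)u\partial_u$\\
constant & $b_0e^{\mu t}$ & $2\partial_t-\mu x\partial_x-3\mu u\partial_u$\\
constant & $b_0$ & $\partial_t,\ \ t\partial_t-u\partial_u$\\
constant & $0$ & $\partial_t,\ \ t\partial_t-u\partial_u,\ \ x\partial_x+3u\partial_u$\\
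\hline
\end{tabular}
\end{table}

\section{Nonclassical Symmetries}\label{sec3}
As in \cite{kgk}, we consider fields with nonzero time component, normalized as
\[
X=\partial_t+\xi(t,x,u)\partial_x+\eta(t,x,u)\partial_u .
\]
Such a field is a nonclassical symmetry if its prolongation annihilates $u_t+F$ on the set where $u_t+F=0$ and $u_t=\eta-\xi u_1$. We use these two relations to eliminate $u_t$ and $u_3$. The coefficient of $u_2^2$ gives $\xi_u=0$, and the other coefficients give
\begin{equation}\label{ncl}
\begin{aligned}
u_1u_2:\quad&3u^2\eta_{uu}+c(u\eta_u-\eta)+\dot cu=0,\\
u_1^3:\quad&u\eta_{uuu}+c\eta_{uu}=0,\\
u_2:\quad&3u(\eta_{xu}-\xi_{xx})+c\eta_x=0,\\
u_1^2:\quad&3u\eta_{xuu}+c(2\eta_{xu}-\xi_{xx})=0,\\
u_1:\quad&u(3\eta_{xxu}-\xi_{xxx}+2b\xi_x+\dot b)+c\eta_{xx}-\xi_t+\xi(\eta/u-3\xi_x)=0,\\
1:\quad&\eta_t+u(\eta_{xxx}+b\eta_x)-\eta(\eta/u-3\xi_x)=0 .
\end{aligned}
\end{equation}
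Differentiating the first equation in $u$ and using the second, we get $2(3-c)u\eta_{uu}+\dot c=0$. If $c$ were nonconstant, $u\eta_{uu}$ would be a nonzero function of $t$, and the second equation would give $c=1$, a contradiction. So $c$ is constant and $(3-c)\eta_{uu}=0$.

The first equation now gives $\eta=hu$ for $c\ne0,3$, $\eta=hu+h_0$ for $c=0$, and $\eta=hu+h_0/u$ for $c=3$, where $h,h_0$ depend on $t,x$. In the last two cases, the lowest power of $u$ in the last equation of \eqref{ncl} has coefficient $-h_0^2$. Hence always $\eta=hu$, and \eqref{ncl} implies
\begin{gather}
(3+c)h_x=3\xi_{xx},\qquad c(2h_x-\xi_{xx})=0,\qquad 2\xi_{xxx}+2b\xi_x+\dot b=0,\label{n1}\\
\xi_t=(h-3\xi_x)\xi,\qquad h_t=(h-3\xi_x)h .\label{n2}
\end{gather}

We claim that $\xi_{xx}=h_x=0$. For $c\neq0,3$ this follows from the first two equations of \eqref{n1}. For $c=0,3$ we have $h=\frac3{3+c}\xi_x+h_1(t)$, so
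\begin{equation}\label{burg}
\xi_t-h_1\xi=-\frac{3(c+2)}{c+3}\,\xi\xi_x .
\end{equation}
If $b=0$, then $\xi$ is at most quadratic in $x$, and the cubic term of \eqref{burg} gives $\xi_{xx}=0$. Otherwise, on an interval where $b\neq0$, the function $\xi$ is the sum of $a_+(t)e^{\kappa x}+a_-(t)e^{-\kappa x}$ and an affine function of $x$, where $\kappa^2=-b$. The exponentials $e^{\pm2\kappa x}$ occur only on the right of \eqref{burg}, so $a_\pm=0$. The claim follows.

Finally, let $\tau(t)\neq0$ solve $\dot\tau=(3\xi_x-h)\tau$. By \eqref{n2}, $\tau\xi=k_1x+k_0$ with constant $k_0,k_1$, and $\tau h$ is constant. Then $\dot\tau=3k_1-\tau h$ is a constant $k_2$, and \eqref{n1} gives $\tau\dot b+2k_1b=0$. So $\tau X$ is one of the generators \eqref{gen}.

\begin{theorem}\label{thm:ncl}
Every nonclassical symmetry of \eqref{rh} with nonzero time component is a Lie point symmetry up to a nonvanishing factor. There is no such symmetry when $\delta/\alpha$ is nonconstant.
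\end{theorem}

\noindent\textit{Remark 1.} For constant coefficients this is due to \cite{cmp}. The field $\partial_t+f(t)\big((x+c_1)\partial_x+c_2u\partial_u\big)$ is presented in \cite{kgk} as a symmetry that the classical method misses. It becomes a Lie symmetry after division by $f(t)$.

\section{Exact Solutions}\label{sec4}
We record two families of solutions that do not depend on a symmetry reduction. They come from trigonometric invariant subspaces, which are studied for quadratic operators of this kind by Galaktionov and Svirshchevskii \cite{gs}. No novelty is claimed for the subspaces. The second family will reappear in Sec.~\ref{sec5}.

\subsection{Solutions for arbitrary $c(t)$}
Let $b=\kappa^2(1+c)$ with constant $\kappa$. The factorization $F=(uD+cu_1)(u_2+\kappa^2u)$ of \cite{gp} remains valid for variable $c$. Hence, for all constants $z_0,z_1,x_0$,
\[
u=z_0+z_1\cos\Big(\kappa(x-x_0)-\kappa^3z_0\int c\,dt\Big)
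\]
solves \eqref{eq}. The case $c=1$ is the periodic solution of \cite{kgk}.

\subsection{Solutions for $c=-\frac12$}
Let $b$ be a positive constant, scaled to $b=2$. The symmetric bilinear form $F[f+g]-F[f]-F[g]$ sends the pair $e^{ijx},e^{ilx}$ to
\[
i(j+l)\big(2-j^2-l^2+\tfrac32jl\big)e^{i(j+l)x}.
\]
This vanishes for $(j,l)=(1,2)$ and $(2,2)$. Therefore
\begin{equation}\label{five}
u=z_0+2\operatorname{Re}\big(z_1(t)e^{ix}+z_2(t)e^{2ix}\big)
\end{equation}
is a solution whenever $z_0$ is a real constant and
\[
\dot z_1=-iz_0z_1+6i\bar z_1z_2,\qquad \dot z_2=4iz_0z_2-\tfrac32iz_1^2 .
\]
One member of this five-parameter family is $u=4\sec(6t)\cos x+2\tan(6t)\sin2x$.

\section{Conservation Laws}\label{sec5}
We now determine all conserved vectors $(C^t,C^x)$, where $D_tC^t+DC^x=0$, modulo trivial ones. In this section $\equiv$ denotes equality modulo $\operatorname{Im}D$.

By Theorem \ref{thm:order}, a multiplier has the form $\varepsilon u_4+\tilde\Lambda$, where $\varepsilon$ is a constant with $\varepsilon(2c+1)=0$. The operator $\ell_{\tilde\Lambda}$ is self-adjoint of order at most three, hence of order at most two. Self-adjointness then means $\tilde\Lambda_{u_1}=D\tilde\Lambda_{u_2}$, so
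\[
\tilde\Lambda=-Pu_2+W
\]
with $P,W$ of order at most one. Subtracting $E_u\rho_1$, where $(\rho_1)_{u_1u_1}=P$, leaves a function of order at most one with self-adjoint linearization, that is, a function of order zero. The density can therefore be taken as
\[
\rho=\tfrac12\varepsilon u_2^2+\tilde\rho(t,x,u,u_1),\qquad E_u\tilde\rho=\tilde\Lambda .
\]
We have $D_t\rho\equiv\tilde\rho_t-(\varepsilon u_4+\tilde\Lambda)F$ and $-u_4F\equiv(c+\frac12)u_1u_3^2-\frac52bu_1u_2^2$. Integration by parts gives
\begin{equation}\label{main}
D_t\rho\equiv\tilde\rho_t+\Big(cPu_1-\tfrac12D(uP)-\tfrac52\varepsilon bu_1\Big)u_2^2+\Big(D(uW)+(buP-cW)u_1\Big)u_2-buWu_1 .
\end{equation}
If $\rho$ is conserved, the right side is affine in $u_2$. The coefficient of $u_2^3$ gives $P_{u_1}=0$. Modulo $\operatorname{Im}D$ we may then write
\[
\tilde\rho=\tfrac12P(t,x,u)u_1^2+V(t,x,u),\qquad W=-P_xu_1-\tfrac12P_uu_1^2+Z,\qquad Z=V_u .
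\]
The coefficient of $u_2^2$ gives
\begin{equation}\label{d0}
P_x=0,\qquad 3uP_u=(2c-1)P-5\varepsilon b .
\end{equation}
Under these conditions the coefficient of $u_2$ in \eqref{main} is
\[
uZ_x+\big(uZ_u+(1-c)Z+buP\big)u_1-\tfrac12\big(uP_{uu}+(1-c)P_u\big)u_1^3 ,
\]
and one more integration by parts yields
\begin{multline*}
D_t\rho\equiv\tfrac18\big(uP_{uuu}+(2-c)P_{uu}\big)u_1^5-\tfrac12\big(uZ_{uu}+(2-c)Z_u+bP\big)u_1^3\\
+\tfrac12\big(P_t-3uZ_{xu}-(3-c)Z_x\big)u_1^2-u(Z_{xx}+bZ)u_1+V_t .
\end{multline*}
So $\rho$ is conserved if and only if \eqref{d0} holds together with
\begin{align}
uP_{uuu}+(2-c)P_{uu}&=0,\label{d1}\\
uZ_{uu}+(2-c)Z_u&=-bP,\label{d2}\\
3uZ_{xu}+(3-c)Z_x&=P_t,\label{d3}\\
Z_t+u(Z_{xxx}+bZ_x)&=0.\label{d4}
\end{align}
Comparing the $x$-derivative of \eqref{d2} with the $u$-derivative of \eqref{d3}, and then using \eqref{d3} again, we find
\begin{equation}\label{d5}
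2cZ_{xu}=P_{tu},\qquad 2c(3-c)Z_x=2cP_t-3uP_{tu}.
\end{equation}
The solutions are listed below by cases. The fluxes are written in terms of
\[
\Phi=uu_2+\tfrac12(c-1)u_1^2+\tfrac12bu^2,\qquad D\Phi=F .
\]

\subsection{Multipliers of order zero}
Here $\varepsilon=P=0$ and $\Lambda=Z$. By \eqref{d5}, $c(3-c)Z_x=0$, which leaves three possibilities.

If $Z_x=0$, then $Z=Z(u)$ by \eqref{d4}, and \eqref{d2} has a nonconstant solution of this form exactly when $c$ is constant. If $c=3$, then \eqref{d2} and \eqref{d3} give $Z=z(t)u^2+\phi(t,x)$, and \eqref{d4} splits into $\dot z=\phi_t=\phi_{xxx}+b\phi_x=0$. If $c=0$, they give $Z=\phi(t,x)/u+\psi(t)$, and \eqref{d4} splits into $\phi_t=\phi_{xxx}+b\phi_x+\dot\psi=0$. We obtain four cases.

\medskip\noindent\textbf{Case (a)} For all $b$ and $c$,
\[
\Lambda=1,\qquad C^t=u,\qquad C^x=\Phi .
\]

\noindent\textbf{Case (b)} For constant $c\neq1$ and all $b$, by \eqref{uc},
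\[
\Lambda=u^{c-1},\qquad C^t=\int u^{c-1}du,\qquad C^x=u^cu_2+b\int u^cdu .
\]
For $c=1$ this is replaced by
\[
\Lambda=\ln u,\qquad C^t=u\ln u-u,\qquad C^x=\Phi\ln u-\tfrac12u_1^2-\tfrac14bu^2 .
\]

\noindent\textbf{Case (c)} For $c=3$ and $\phi(x)$ with $\phi_{xxx}+b\phi_x=0$,
\[
\Lambda=\phi,\qquad C^t=\phi u,\qquad C^x=\phi\Phi-\phi_xuu_1+\tfrac12\phi_{xx}u^2 .
\]
Nonconstant solutions $\phi$ exist exactly when $b$ is constant.

\medskip\noindent\textbf{Case (d)} For $c=0$ and $\phi(x),\psi(t)$ with $\phi_{xxx}+b\phi_x+\dot\psi=0$,
\[
\Lambda=\frac{\phi}{u}+\psi,\qquad C^t=\phi\ln u+\psi u,\qquad C^x=\phi u_2-\phi_xu_1+(\phi_{xx}+b\phi)u+\psi\Phi .
\]
The admissible $\phi$ are those with $\phi_{xxxx}+b\phi_{xx}=0$ for all $t$. They form a space of dimension four if $b$ is constant and two otherwise. Each $\phi$ determines $\psi$ up to a constant.

\subsection{Multipliers of positive order}
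Equation \eqref{d0} gives $P=a(t)u^{(2c-1)/3}-\frac52\varepsilon b$, and \eqref{d1} becomes
\[
a\,(2c-1)(c-2)(c+1)=0 .
\]
Hence either $\varepsilon=0$, $a\neq0$ and $c\in\{2,\frac12,-1\}$, or $\varepsilon\neq0$, $c=-\frac12$ and $P=-\frac52\varepsilon b$. In the latter case we redefine $a=-\frac52\varepsilon b$. Then always $P=a(t)u^\gamma$, with $\gamma$ as in the following array:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
c&2&\frac12&-1&-\frac12\\ \hline
\gamma&1&0&-1&0\\
\mu&\frac14&\frac25&-\frac18&\frac27\\
Z_*&\frac12u^2&\frac23u&\frac12\ln u&\frac25u
\end{array}
\]
Here $\mu=(2c-3\gamma)/(2c(3-c))$, and $Z_*$ solves $uZ_{uu}+(2-c)Z_u=u^\gamma$.

The second equation of \eqref{d5} gives $Z_x=\mu\dot au^\gamma$. The first then reads $\gamma(2c\mu-1)\dot a=0$. It forces $\dot a=0$ for $c=-1$ and holds identically for the other three values. Thus \eqref{d2} and \eqref{d3} give
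\[
Z=\mu\dot a\,xu^\gamma-abZ_*+k_1(t)u^{c-1}+k_2(t),
\]
and \eqref{d4} becomes
\begin{equation}\label{last}
\mu\ddot a\,xu^\gamma+\mu\dot ab\,u^{\gamma+1}-(\dot ab+a\dot b)Z_*+\dot k_1u^{c-1}+\dot k_2=0 .
\end{equation}
For each of the four values, the functions $Z_*,u^{c-1},1$ are linearly independent, and the second term of \eqref{last} is zero or proportional to $Z_*$. So $\ddot a=0$, and $k_1,k_2$ are constants, which correspond to Cases (a) and (b). The coefficient of $Z_*$ gives one last condition in each of the following cases.

\medskip\noindent\textbf{Case (e)} For $c=2$ the conditions are $\ddot a=0$ and $2a\dot b+\dot ab=0$. Then
\begin{align*}
\Lambda&=-a\Phi+\tfrac14\dot a\,xu,\qquad C^t=\tfrac12auu_1^2-\tfrac16abu^3+\tfrac18\dot a\,xu^2,\\
C^x&=auu_1F-\tfrac12a\Phi^2+\tfrac14\dot a\big(xu^2u_2+\tfrac13bxu^3-u^2u_1\big).
\end{align*}

\noindent\textbf{Case (f)} For $c=\frac12$ the conditions are $\ddot a=0$ and $5a\dot b+2\dot ab=0$. Then
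\begin{align*}
\Lambda&=-a\big(u_2+\tfrac23bu\big)+\tfrac25\dot a\,x,\qquad C^t=\tfrac12au_1^2-\tfrac13abu^2+\tfrac25\dot a\,xu,\\
C^x&=au_1F-\tfrac12au\big(u_2+\tfrac23bu\big)^2+\tfrac25\dot a\,(x\Phi-uu_1).
\end{align*}

\noindent\textbf{Case (g)} For $c=-1$ the function $a$ is a nonzero constant, and the condition is $\dot b=0$. With $a=1$,
\begin{align*}
\Lambda&=-\frac{u_2}{u}+\frac{u_1^2}{2u^2}-\frac b2\ln u,\qquad C^t=\frac{u_1^2}{2u}-\frac b2(u\ln u-u),\\
C^x&=\frac{u_1F}{u}-\frac{u_2^2}{2}+\frac{u_1^2u_2}{2u}-\frac b4u_1^2-\frac b2\Phi\ln u+\frac{b^2}{8}u^2 .
\end{align*}

\noindent\textbf{Case (h)} For $c=-\frac12$ the condition is $7a\dot b+2\dot ab=0$. Since $a=-\frac52\varepsilon b$, it means $\dot b=0$. With $\varepsilon=1$,
\begin{align*}
\Lambda&=u_4+\tfrac52bu_2+b^2u,\qquad C^t=\tfrac12u_2^2-\tfrac54bu_1^2+\tfrac12b^2u^2,\\
C^x&=u_2DF-\big(u_3+\tfrac52bu_1\big)F+\tfrac12uu_3^2-\tfrac12u_1u_2u_3+\tfrac16u_2^3\\
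&\quad+b\big(uu_1u_3-u_1^2u_2+\tfrac34uu_2^2\big)+b^2u^2u_2+\tfrac13b^3u^3 .
\end{align*}

In Cases (e) and (f), every affine $a$ is allowed if $b=0$. If $b\neq0$, a nonzero $a$ exists exactly when $b$ is constant or a multiple of $|t-t_0|^{-1/2}$, respectively $|t-t_0|^{-2/5}$, and then $a$ is unique up to a constant factor. This completes the classification.

\begin{theorem}\label{thm:cl}
Modulo trivial ones, every local conservation law of \eqref{eq}, of any order, is a linear combination of those in Cases (a)--(h). Their multipliers span the space of all cosmymetries. The dimension of this space is given in Table~\ref{tab2}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Local conservation laws of \eqref{eq} ($b_0\neq0$)}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
\hline\hline
$c=\delta/\alpha$ & $b=\beta/\alpha$ & Cases & Dimension & Highest order of $\Lambda$\\
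\hline
nonconstant & arbitrary & (a) & 1 & 0\\
$3$ & constant & (b), (c) & 4 & 0\\
$0$ & nonconstant & (d) & 3 & 0\\
$0$ & constant & (d) & 5 & 0\\
$2$ & $b_0$ or $b_0|t-t_0|^{-1/2}$ & (a), (b), (e) & 3 & 2\\
$2$ & $0$ & (a), (b), (e) & 4 & 2\\
$\frac12$ & $b_0$ or $b_0|t-t_0|^{-2/5}$ & (a), (b), (f) & 3 & 2\\
$\frac12$ & $0$ & (a), (b), (f) & 4 & 2\\
$-1$ & constant & (a), (b), (g) & 3 & 2\\
$-\frac12$ & constant & (a), (b), (h) & 3 & 4\\
\multicolumn{2}{c}{all other pairs with constant $c$} & (a), (b) & 2 & 0\\
\hline
\end{tabular}
\end{table}

\noindent\textit{Remark 2.} To return to \eqref{rh}, replace $t$ by $\int\alpha\,dt$ and multiply $C^x$ by $\alpha$.

\medskip\noindent\textit{Remark 3.} The multipliers in Cases (a)--(c) are those of \cite{kgk}, where $\beta\delta\neq0$ is assumed. The second row of Table~\ref{tab2} is the result of \cite{vod} for $K(2,2)$. For constant $a$ and $b$, Cases (e) and (f) are the energies of equations of Cooper--Shepard--Sodano type \cite{css}, in the variables $u$ and $\sqrt u$ respectively. We do not know of an earlier appearance of Cases (g) and (h).

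\medskip
The last two laws give bounds that are uniform in time.

\begin{corollary}\label{cor}
Let $b$ be constant, and let $u$ be a smooth solution of \eqref{eq} that is $2\pi$-periodic in $x$. The following hold on its whole interval of existence.
\begin{enumerate}
\item[(i)] If $c=-\frac12$ and $b<\frac12$, then $\|u(t)\|_{H^2}\le C(b)\|u(0)\|_{H^2}$.
\item[(ii)] If $c=-\frac12$ and $b=2$, then the $H^2$ distance from $u(t)$ to the space of functions of the form \eqref{five} is at most an absolute constant times its initial value.
\item[(iii)] If $c=-1$ and $u(0)>0$, then $u$ stays between two positive constants that depend only on $b$ and $u(0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vectors in Cases (a) and (h) are polynomial, so they are conserved whatever the sign of $u$. In terms of Fourier coefficients, they say that $\hat u_0$ and
\[
\sum_{j\geq1}(j^2-2b)\big(j^2-\tfrac12b\big)|\hat u_j|^2
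\]
are constant. For $b<\frac12$ the weights are positive and comparable to $j^4$, which gives (i). For $b=2$ they vanish at $j=1,2$ and are comparable to $j^4$ for $j\geq3$, which gives (ii).

For (iii), as long as $u>0$ the integrals of $u$, $1/u$ and $u_1^2/u-bu\ln u$ are constant. Let $\Omega=\max_x\ln u-\min_x\ln u$. Then $|\ln u-\ln\hat u_0|\le\Omega$, so $\int u_1^2/u\,dx\le C_1(1+\Omega)$. By the Cauchy--Schwarz inequality,
\[
\Omega^2\le\Big(\int\frac{|u_1|}{u}\,dx\Big)^2\le\int\frac{u_1^2}{u}\,dx\int\frac{dx}{u}\le C_2(1+\Omega),
\]
where $C_1,C_2$ depend only on $b$ and $u(0)$. So $\Omega$, and with it $|\ln u|$, is uniformly bounded. By continuity, $u$ never reaches zero.
\end{proof}

\section{Conclusion}\label{sec6}
The local conservation laws, cosymmetries and generalized symmetries of the RH equation with time dependent coefficients have been determined in all orders, together with its nonclassical symmetries with nonzero time component. All of these symmetries reduce to Lie point symmetries. The conservation laws are richer: multipliers of order zero miss four families, and the sharp bound on the order is four. Two of these families give uniform control of smooth periodic solutions. Whether they also lead to global existence for $\delta=-\alpha$ or $\delta=-\alpha/2$ is not decided here. Nonlocal conservation laws and nonclassical symmetries with zero time component have not been considered.

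\begin{thebibliography}{99}
\bibitem{anco} S.C. Anco and G. Bluman, Direct construction method for conservation laws of partial differential equations. Part II: General treatment, \emph{European J. Appl. Math.} 13 (2002), 567--585.
\bibitem{bc} G.W. Bluman and J.D. Cole, The general similarity solution of the heat equation, \emph{J. Math. Mech.} 18 (1969), 1025--1042.
\bibitem{cmp} P.A. Clarkson, E.L. Mansfield and T.J. Priestley, Symmetries of a class of nonlinear third order partial differential equations, \emph{Math. Comput. Modelling} 25 (1997), 195--212; arXiv:solv-int/9609004.
\bibitem{css} F. Cooper, H. Shepard and P. Sodano, Solitary waves in a class of generalized Korteweg--de Vries equations, \emph{Phys. Rev. E} 48 (1993), 4027--4032.
\bibitem{gs} V.A. Galaktionov and S.R. Svirshchevskii, \emph{Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics}, Chapman \& Hall/CRC, 2007.
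\bibitem{gp} C. Gilson and A. Pickering, Factorization and Painlev\'e analysis of a class of nonlinear third-order partial differential equations, \emph{J. Phys. A} 28 (1995), 2871--2888.
\bibitem{heer} R. Hern\'andez Heredero, M. Euler, N. Euler and E.G. Reyes, Compacton equations and integrability: the Rosenau--Hyman and Cooper--Shepard--Sodano equations, arXiv:1904.01291.
\bibitem{hyman} J.M. Hyman, What remains when integrability fails? Mathematical structure in the $K(m,m)$ compacton equations, arXiv:2610.17489.
\bibitem{kgk} P. Kumari, R.K. Gupta and S. Kumar, On exact solutions, conservation laws and invariant analysis of the generalized Rosenau--Hyman equation, arXiv:2006.10551.
\bibitem{mss} A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, The symmetry approach to classification of integrable equations, in \emph{What is Integrability?} (V.E. Zakharov, ed.), Springer, 1991, 115--184.
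\bibitem{olver} P.J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
\bibitem{ros} P. Rosenau and J.M. Hyman, Compactons: solitons with finite wavelength, \emph{Phys. Rev. Lett.} 70 (1993), 564--567.
\bibitem{vin} O.O. Vinnichenko, Group classification of a class of generalized Korteweg--de Vries equations, arXiv:2611.18247.
\bibitem{vod} J. Vodov\'a, A complete list of conservation laws for non-integrable compacton equations of $K(m,m)$ type, \emph{Nonlinearity} 26 (2013), 757--762; arXiv:1206.4401.
\end{thebibliography}
\end{document}
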